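\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cG}{\mathcal G}
\newcommand{\hG}{\widehat{\mathcal G}}
\newcommand{\hPi}{\widehat{\bm\Pi}}
\newcommand{\hP}{\widehat{\bm P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ds}{\Delta_{\mathrm{stat}}}
\newcommand{\Db}{\Delta_{\mathrm{spec}}}

\title{A Sharp Computational Cutoff for Exact Recovery\\
in Gaussian Mixtures with Many Components}
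\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polynomial-time clustering of $n$ observations from an isotropic Gaussian mixture in dimension $p$, with arbitrary means and a growing number $K$ of components.
Let $n_k$ be the component sizes and $\Delta_{k\ell}$ the distances between the means.
Under growth conditions, a cross-fitted form of PCA connectivity attains the sharp misclassification exponent as soon as $n_kn_\ell\Delta_{k\ell}^2/(n_k+n_\ell)\ge(1+\varepsilon)\sqrt{np}$ for every pair.
Low-degree polynomials fail when $1+\varepsilon$ is replaced by $1-\varepsilon$.
For balanced mixtures with $p\gtrsim n$ and $K\le n^{1/2-\delta}$, the resulting cutoff for exact recovery is the squared separation
\[
\max\Bigl\{4\log n\Bigl(1+\sqrt{1+Kp/(n\log n)}\Bigr),\ 2K\sqrt{p/n}\Bigr\}.
\]
Above it, our procedure succeeds for every configuration of the means.
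Below it, recovery is impossible or low-degree hard.
The statistical--computational gap opens at $K=4(1+\sqrt{n/p})\log n$.
The main tool is a lower bound on the signal retained by PCA in any prescribed direction, which holds down to the spectral threshold and needs no eigengap or condition number.
\end{abstract}

\noindent\textbf{Keywords:} principal component analysis; exact recovery; computational threshold\\
\noindent\textbf{MSC 2020:} 62H30, 62H25, 60B20

\section{Introduction}
\subsection{Overview}
How far apart must the means of a Gaussian mixture be before an efficient algorithm can label every observation correctly?
With few components the answer is known to the exact constant, and computation imposes no extra cost.
With many components in high dimension, efficient algorithms are believed to need much more separation than exhaustive search.
The predicted barrier is the spectral threshold of \citet{BBP2005}, at which principal component analysis (PCA) begins to correlate with a low-rank signal.

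This prediction comes from mixtures with random means, whose signal eigenvalues are all nearly equal.
A bound on the distances between the means gives no such control.
Most signal eigenvalues may be zero or lie below the threshold, while others may be arbitrarily large.
Moreover, just above the threshold the principal components are only weakly correlated with the signal.
We show that the spectral threshold, with its exact constant, is nevertheless sufficient for every configuration of the means.

\subsection{Related work and our contributions}
Our starting point is the work of \citet{Kawamoto2026} on the PCA connectivity analysis of \citet{DingHe2004}, which decides from a principal projection whether two observations share a component.
He obtained sharp cutoffs for this rule for fixed $K$ and a fixed affinely independent shape of the means.
For a regular simplex with $p=o(n\log n)$, his best cutoff exceeds the minimax cutoff by a factor approaching $7.224$ for large fixed $K$.
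The case $K\to\infty$ was left open there.

The minimax cutoff for exact recovery was found for $K=2$ by \citet{Ndaoud2022}; see also \citet{AbbeFanWang2022}.
\citet{ChenYang2021} attained it by semidefinite programming (SDP) for $K\le c\log n/\log\log n$.
The strongest sharp results that we know are those of \citet{ChenYang2026}.
They reach the cutoff for $K\le c\log n$ with a sufficiently small $c$.
They also identify the minimax misclassification exponent for unequal sizes, and attain it when all distances between means are comparable and the signal exceeds the spectral threshold by a diverging factor.
The eigengap-free analyses of spectral clustering by \citet{LofflerZhangZhou2021} and \citet{ZhangZhou2024} likewise work far above that threshold.

For larger $K$, \citet{Lesieur2016} predicted a computational barrier at the spectral threshold; see also \citet{Banks2018}.
\citet{Even2024} established a statistical--computational gap for low-degree polynomials.
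\citet{Even2025} sharpened the lower bound to the exact spectral threshold for equal mixing proportions.
Related sharp bounds for block models are due to \citet{SohnWein2025} and \citet{Chin2025}.
The available algorithms for arbitrary means miss the threshold by a large unspecified constant \citep{GiraudVerzelen2018} or by logarithmic factors \citep{Even2025}.

We remove this loss.
Theorem~\ref{thm:pca} shows that the classical rank-one formula for the signal retained by PCA, after convexification, is a lower bound in every direction for an arbitrary low-rank signal.
Theorem~\ref{thm:upper} uses this inequality to attain the exponent of \citet{ChenYang2026} at any fixed relative distance above the spectral threshold, for arbitrary means and unequal sizes.
Theorem~\ref{thm:lowdegree} extends the lower bound of \citet{Even2025} to unequal proportions, which shows that our dependence on the sizes is also exact.
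Theorem~\ref{thm:cutoff} and Proposition~\ref{prop:gap} give the resulting cutoff for balanced mixtures and locate the opening of the gap.
Finally, Theorem~\ref{thm:simplex} shows that the rule studied by \citet{Kawamoto2026} itself reaches the spectral threshold on a regular simplex when $K/\log n\to\infty$.

Our hardness statements are theorems about low-degree polynomials.
As in the cited work, they are evidence for a lower bound on all polynomial-time algorithms, and not a proof of one.

\subsection{Notation}
The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm.
Orders of vectors and matrices refer to $\|\cdot\|$.
We write $\I$ for an indicator, $\mathrm{Im}$ for the column space, $\preceq$ for the semidefinite order, and $\lambda_j$ for the $j$th largest eigenvalue.
Functions of symmetric matrices act on their eigenvalues.
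The noncentral chi-squared law with $d$ degrees of freedom and mean $d+\nu$ is $\chi^2_d(\nu)$.
For a set $C$ of indices, $\overline{\bm x}_C$ is the average of $\bm x_i$ over $i\in C$.
Limits are taken as $n\to\infty$, and all parameters other than those declared fixed may depend on $n$.

\section{Model and cross-fitted PCA connectivity}
\subsection{Mixture model and measures of separation}
Let $K\ge2$. We observe
\begin{equation}\label{eq:model}
\bm x_i=\bm\mu_{z_i}+\bm g_i,\qquad i\in\{1,\ldots,n\},
\end{equation}
where the $\bm g_i$ are independent $N(\bm0,\bm I_p)$ vectors.
Thus the noise level is known and scaled to one.
The labels $z_i\in\{1,\ldots,K\}$ and the means $\bm\mu_k\in\R^p$ are unknown, and deterministic unless a prior is specified.
Let $\cG_k=\{i:z_i=k\}$, $n_k=|\cG_k|$ and $n_{\min}=\min_kn_k$.
For $k\ne\ell$, put $\Delta_{k\ell}=\|\bm\mu_k-\bm\mu_\ell\|$ and
\begin{equation*}
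n_{k\ell}=\frac{n_kn_\ell}{n_k+n_\ell},\qquad
w_{k\ell}=n_{k\ell}\Delta_{k\ell}^2,\qquad
\iota_{k\ell}=\frac{\Delta_{k\ell}^4}{\Delta_{k\ell}^2+p/n_{k\ell}}
=\frac1{n_{k\ell}}\,\frac{w_{k\ell}^2}{w_{k\ell}+p}.
\end{equation*}
The minima of $\Delta_{k\ell}$, $w_{k\ell}$ and $\iota_{k\ell}$ over all pairs are $\Delta_{\min}$, $w_{\min}$ and $\iota$.
The \emph{Ward distance} $w_{k\ell}$ is the increase in the noise-free $K$-means objective caused by merging two components.
It will decide whether efficient clustering is possible.
The effective signal-to-noise ratio $\iota$ will decide how accurate the clustering is.
For an estimator $\widehat z$, let $\mathrm{err}(\widehat z)$ be the fraction of wrong labels, minimized over permutations of $\{1,\ldots,K\}$.

\subsection{The procedure}\label{sec:procedure}
The inputs are the data, $K$, and a tuning parameter $\varrho\ge2$.
Put $B=\lceil\log\varrho\rceil+3$ and $t=15\log\varrho$.
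\begin{enumerate}[label=\textup{Step \arabic*.},leftmargin=4em]
\item Assign each index $i$ independently to a uniformly random fold $b(i)\in\{1,\ldots,B\}$.
For each set $A$ of at most three folds, delete these folds from the $n\times p$ data matrix, and let $\hPi_A$ project onto the leading $K$ right singular vectors of what remains.
\item For each fold $b$, form a graph on $\mathcal T_b=\{i:b(i)\ne b\}$ by connecting $i$ and $j$ if
\begin{equation}\label{eq:edge}
\tfrac12\bigl\|\hPi_{\{b,b(i),b(j)\}}(\bm x_i-\bm x_j)\bigr\|^2\le K+2\sqrt{Kt}+2t .
\end{equation}
For $k=1,\ldots,K$, draw a pivot uniformly from the unassigned indices of $\mathcal T_b$, and assign it and its unassigned neighbors to the pilot set $\hG_k^b$.
\item Give each $\hG_k^b$ the label $\ell$ that maximizes $|\hG_k^b\cap\hG_\ell^1|$.
\item Give each index $i$ the label of the set $C\in\{\hG_1^{b(i)},\ldots,\hG_K^{b(i)}\}$ that minimizes $\|\bm x_i-\overline{\bm x}_C\|^2-p/|C|$.
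\end{enumerate}
Ties are broken arbitrarily, and the output $\widehat z$ is arbitrary if Step 2 runs out of indices.
The cost is $O(B^3)$ singular value decompositions and $O(B^3npK+Bn^2K)$ further operations.

\begin{remark}[Origins of the steps]
Comparing distances after a spectral projection goes back to \citet{VempalaWang2004} and is also used by \citet{Even2025}.
Random pivots are due to \citet{Ailon2008}.
Step 4 is a bias-corrected Lloyd step in the spirit of \citet{LuZhou2016} and \citet{Ndaoud2022}.
Our contribution is the analysis that carries these steps to the exact threshold.
\end{remark}

\section{Main results for arbitrary means and sizes}
\subsection{Signal retained by the principal subspace}

\begin{theorem}[Directional lower bound for PCA]\label{thm:pca}
For all $\varepsilon,\eta>0$ there is $c>0$ with the following property.
Let $K+\log n\le c\min\{n,p\}$.
Let $\bm X=\bm M+\bm G\in\R^{n\times p}$, where $\bm G$ has independent standard Gaussian entries and $\bm M$ is deterministic with columns in a $K$-dimensional subspace $\mathcal V$.
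Let $\hPi$ project onto the leading $K$ right singular vectors of $\bm X$.
If $\bm d\in\mathcal V$ is a deterministic unit vector and $w=\|\bm M\T\bm d\|^2\ge(1+\varepsilon)\sqrt{np}$, then with probability at least $1-n^{-9}$,
\begin{equation}\label{eq:pca}
\|\hPi\bm M\T\bm d\|^2\ge(1-\eta)\,\frac{w^2-np}{w+\max\{p,\sqrt{np}\}} .
\end{equation}
\end{theorem}

\begin{remark}[Interpretation]
For a rank-one signal with $p\asymp n$, the left side of \eqref{eq:pca} is asymptotic to $(w^2-np)/(w+p)$ above the threshold $w=\sqrt{np}$, and is $o_p(w)$ below it \citep{Paul2007,BenaychGeorges2012}.
Hence the threshold cannot be lowered, and for $p\ge n$ the bound is asymptotically attained.
In Theorem~\ref{thm:pca}, however, $\bm d$ need not be a singular vector, the rank may grow, and the singular values of $\bm M$ are unrestricted.
Perturbation arguments such as that of \citet{AchlioptasMcSherry2005} lose a term of order $\|\bm G\|$ from $\|\bm M\T\bm d\|$, and so require $w\gtrsim n+p$.
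\end{remark}

\subsection{Recovery above the spectral threshold}
We use the growth conditions
\begin{equation}\label{eq:growth}
\begin{gathered}
\varrho\to\infty,\qquad n/n_{\min}\le\varrho\le n,\qquad \log n=o(n_{\min}),\\
K+\log n=o(p),\qquad K\log\varrho+\log^2\varrho=o(\iota^2).
\end{gathered}
\end{equation}

\begin{theorem}[Sharp exponent above the threshold]\label{thm:upper}
Fix $\varepsilon>0$. Assume \eqref{eq:growth} and
\begin{equation}\label{eq:ward}
w_{\min}\ge(1+\varepsilon)\sqrt{np}.
\end{equation}
Then, with probability tending to one, the procedure of Subsection~\ref{sec:procedure} satisfies
\begin{equation}\label{eq:rate}
\mathrm{err}(\widehat z)\le\exp\{-(1-o(1))\,\iota/8\}.
\end{equation}
In particular, if also $\iota\ge8(1+\varepsilon)\log n$, then $\PP\{\mathrm{err}(\widehat z)=0\}\to1$.
\end{theorem}

\begin{remark}[The growth conditions]
Suppose that $n_k\asymp n/K$, $p\gtrsim n$, $K\to\infty$ and $K=o(n/\log n)$.
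Then \eqref{eq:ward} implies $\iota\gtrsim K$, so \eqref{eq:growth} holds automatically with $\varrho=n/n_{\min}$.
In this regime \eqref{eq:ward} is the only condition on the means.
For comparison, the bound $\exp\{-(1-o(1))\iota/8\}$ on the expected error in \citet{ChenYang2026} assumes $\max\Delta_{k\ell}=O(\Delta_{\min})$ and $n/n_{\min}=o(\iota)$.
The latter forces $w_{\min}/\sqrt{np}\to\infty$.
\end{remark}

\subsection{Low-degree hardness below the threshold}
Let $(\pi_1,\ldots,\pi_K)$ be a probability vector with minimum $\pi_{\min}>0$.
In \eqref{eq:model}, draw the labels and means independently according to
\begin{equation}\label{eq:prior}
\PP(z_i=k)=\pi_k,\qquad
\bm\mu_k\sim N\Bigl(\bm0,\frac{\lambda}{\pi_k\sqrt{np}}\,\bm I_p\Bigr).
\end{equation}
If $\log n=o(n\pi_{\min})$ and $\log n=o(p)$, binomial and chi-squared concentration give $w_{k\ell}/\sqrt{np}\to\lambda$ in probability, uniformly over all pairs.
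Put $H_{ij}=\I\{z_i=z_j\}/\pi_{z_i}$.
The normalized connectivity $H_{12}$ has mean $1$ and variance $K-1$.

\begin{theorem}[Low-degree lower bound]\label{thm:lowdegree}
Fix $\lambda\in(0,1)$.
There are $c,C>0$, depending only on $\lambda$, such that under \eqref{eq:prior} every polynomial $f$ of the data with degree $D\le c\min\{p,(n\pi_{\min}^2)^{1/12}\}$ satisfies
\begin{equation*}
\E(f-H_{12})^2\ge\operatorname{Var}(H_{12})-\frac{C}{n\pi_{\min}^2}.
\end{equation*}
\end{theorem}

Thus, when $n\pi_{\min}^2\to\infty$, these polynomials asymptotically do no better than a constant.

\section{A sharp cutoff for balanced mixtures}
Let $\mathcal M(\Delta)$ be the set of labels and means with $\Delta_{\min}\ge\Delta$ and $|n_k-n/K|\le n/(K\log n)$ for all $k$.
Throughout this section, assume
\begin{equation}\label{eq:balanced}
K\le\sqrt n,\qquad K+\log n=o(p),\qquad K\log K=o(\log^2n+K^2p/n).
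\end{equation}
When $p\gtrsim n$, the last two conditions follow from the first. Define
\begin{equation*}
\Ds^2=4\log n\biggl(1+\sqrt{1+\frac{Kp}{n\log n}}\biggr),\quad
\Db^2=2K\sqrt{\frac pn},\quad
K_{\mathrm c}=4\biggl(1+\sqrt{\frac np}\biggr)\log n .
\end{equation*}
The first quantity is the cutoff of \citet{ChenYang2021}, namely the positive root of $x^2/(x+2Kp/n)=8\log n$.
Substituting $x=\Db^2$ shows that $\Db\le\Ds$ if and only if $K\le K_{\mathrm c}$.

\begin{theorem}[Sharp cutoff for exact recovery]\label{thm:cutoff}
Fix $\varepsilon\in(0,1)$ and assume \eqref{eq:balanced}.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item If $\Delta^2\ge(1+\varepsilon)\max\{\Ds^2,\Db^2\}$, the procedure with $\varrho=\max\{2K,\log n\}$ satisfies $\sup_{\mathcal M(\Delta)}\PP\{\mathrm{err}(\widehat z)>0\}\to0$.
\item If $K\le K_{\mathrm c}$ and $\Delta^2\le(1-\varepsilon)\Ds^2$, every estimator satisfies $\sup_{\mathcal M(\Delta)}\PP\{\mathrm{err}(\widehat z)>0\}\to1$.
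\item If $\Delta^2\le(1-\varepsilon)\Db^2$, there is a prior with mass $1-o(1)$ on $\mathcal M(\Delta)$ under which
\begin{equation*}
\inf_{\deg f\le D}\E\bigl(f-\I\{z_1=z_2\}\bigr)^2=(1-o(1))\operatorname{Var}\bigl(\I\{z_1=z_2\}\bigr)
\end{equation*}
for every sequence $D=o(\min\{p,(n/K^2)^{1/12}\})$.
\end{enumerate}
\end{theorem}

Part (i) is the new assertion.
Parts (ii) and (iii) are versions of the converses of \citet{Ndaoud2022}, \citet{ChenYang2021} and \citet{Even2025}, and we include proofs for completeness.
For $K\le K_{\mathrm c}$, parts (i) and (ii) show unconditionally that computation costs nothing at leading order.
For $K\ge K_{\mathrm c}$ we have $\Db^2/\Ds^2\ge\sqrt{K/K_{\mathrm c}}$, because $\Ds^2/\sqrt K$ decreases in $K$.
The next result shows that the hard prior can be solved by exhaustive search in the interval between the two quantities.

\begin{proposition}[The gap opens at $K_{\mathrm c}$]\label{prop:gap}
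Fix $\varepsilon>0$, and assume \eqref{eq:balanced} and $\log K=o(\log n)$.
Under \eqref{eq:prior} with $\pi_k=1/K$ and any $\lambda=\lambda_n$ such that $\lambda\Db^2\ge(1+\varepsilon)\Ds^2$, some estimator recovers the partition exactly with probability tending to one.
\end{proposition}

\begin{remark}[Range of validity]
Some restrictions on $K$ and $p$ are unavoidable.
If $K/\sqrt{n\log n}\to\infty$, thresholding the raw distances succeeds below $\Db$ \citep{Even2024}.
If $p$ is much smaller than $\sqrt n$, there are mixtures that remain low-degree hard above $\Db$ \citep{CarpentierVerzelen2026}.
For large $K$, our theorem does not cover the intermediate range $\sqrt n\lesssim p\lesssim(n\log K)/K$.
\end{remark}

\section{PCA connectivity for a regular simplex with growing $K$}
We now return to the rule analyzed by \citet{Kawamoto2026}, which involves neither cross-fitting nor refinement.
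Let $\hP\in\R^{n\times n}$ project onto the leading $K-1$ eigenvectors of the Gram matrix of the observations centered by their sample mean.

\begin{theorem}[Entrywise recovery at the spectral threshold]\label{thm:simplex}
Fix $\varepsilon,c_0>0$.
Suppose that $n_k=n/K$ and $\Delta_{k\ell}=\Delta$ for all $k\ne\ell$.
Suppose also that $\log n=o(K)$, $K=o(n)$, $p\ge c_0n$ and $\Delta^2\ge(1+\varepsilon)\Db^2$.
There is $\tau_0=\tau_0(\varepsilon,c_0)>0$ such that, for every fixed $\tau\in(0,\tau_0)$,
\begin{equation*}
\PP\bigl\{\I\{n\widehat P_{ij}>\tau K\}=\I\{z_i=z_j\}\text{ for all }i<j\bigr\}\to1.
\end{equation*}
\end{theorem}

The constant-factor loss of this rule for fixed $K$ therefore does not persist.
When $K/\log n\to\infty$ and $K\le\sqrt n$, a single eigendecomposition succeeds on the simplex at the cutoff of Theorem~\ref{thm:cutoff}.

\section{Proofs}
We use three standard estimates, due respectively to \citet{DavidsonSzarek2001}, \citet[Lemma~8.1]{Birge2001} and \citet{LaurentMassart2000}.

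\begin{lemma}[Gaussian estimates]\label{lem:tools}
Let $x>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=3em]
\item For $N\ge d$, the singular values of an $N\times d$ standard Gaussian matrix lie within $\sqrt d+\sqrt{2x}$ of $\sqrt N$, with probability at least $1-2e^{-x}$.
\item A $\chi_d^2(\nu)$ variable exceeds $d+\nu+2\sqrt{(d+2\nu)x}+2x$ with probability at most $e^{-x}$.
It is at most $d+\nu-2\sqrt{(d+2\nu)x}$ with probability at most $e^{-x}$.
\item If $\bm\xi$ is standard Gaussian and $\bm A\succeq\bm0$, then $|\bm\xi\T\bm A\bm\xi-\tr\bm A|\le2\|\bm A\|_F\sqrt x+2\|\bm A\|x$ with probability at least $1-2e^{-x}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the lower bound for PCA}\label{sec:pca-proof}
Put
\begin{equation*}
a=\sqrt{np},\qquad s=K+\log n,\qquad \zeta=\sqrt{s/\min\{n,p\}}.
\end{equation*}
Throughout this subsection $\zeta$ is sufficiently small, which forces $n$ to be large.
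Random bounds hold with probability $1-O(n^{-10})$, and no constant depends on $\bm M$ or $\bm d$.

Let $(\bm V,\bm V_\perp)$ be an orthogonal matrix with $\mathrm{Im}(\bm V)=\mathcal V$, and put
\begin{equation*}
\bm M_1=\bm V\T\bm M,\qquad \bm G_1=\bm V\T\bm G,\qquad \bm G_0=\bm V_\perp\T\bm G,\qquad \bm S=\bm M_1+\bm G_1 .
\end{equation*}
Then $\bm X\T\bm X=\bm S\T\bm S+\bm G_0\T\bm G_0$, and $\bm G_0$ is independent of $\bm G_1$.
The $K\times K$ matrix $\bm\Sigma=\bm S\bm S\T$ is invertible almost surely. Define
\begin{equation*}
\bm U_0=\bm S\T\bm\Sigma^{-1/2},\qquad
\bm\Theta=\frac{\bm\Sigma-p\bm I_K}{a},\qquad
\bm W=\frac{\bm X\T\bm X-(n+p)\bm I_p}{a}.
\end{equation*}
The columns of $\bm U_0$ are an orthonormal basis of the row space of $\bm S$.
We first carry out a few steps of block bidiagonalization, as in \citet{BloemendalVirag2016}.
Because we start from $\bm U_0$, the possibly unbounded matrix $\bm\Theta$ enters exactly and never multiplies an error term.

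\begin{lemma}[A three-term recurrence]\label{lem:recurrence}
Fix $L\ge2$.
We have $\lambda_{K+1}(\bm W)\le2+O(\zeta)$.
Moreover, there are $p\times K$ matrices $\bm U_1,\ldots,\bm U_L$ such that $(\bm U_0,\ldots,\bm U_L)$ has orthonormal columns and
\begin{equation*}
\bm W\bm U_0=\bm U_0\bm\Theta+\bm U_1+O(\zeta),\qquad
\bm W\bm U_j=\bm U_{j-1}+\bm U_{j+1}+O(\zeta)\quad(1\le j<L).
\end{equation*}
The constants depend only on $L$.
\end{lemma}

\begin{proof}
Note that $\zeta a=\sqrt{s\max\{n,p\}}$.
Since $\bm S\T\bm S$ has rank $K$, Weyl's inequality and Lemma~\ref{lem:tools}(i) give $\lambda_{K+1}(\bm X\T\bm X)\le\|\bm G_0\|^2\le n+p+2a+O(\zeta a)$.

Condition on $\bm G_1$, and proceed as follows for $j=1,\ldots,L$.
Project $\bm G_0\bm U_{j-1}$ off the columns of $\bm Y_1,\ldots,\bm Y_{j-1}$, and let $\bm Y_j\bm C_j$ be the polar decomposition of the result.
Then project $\bm G_0\T\bm Y_j$ off the columns of $\bm U_0,\ldots,\bm U_{j-1}$, and let $\bm U_j\bm A_j$ be the polar decomposition of the result.
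The $K\times K$ matrices $\bm C_j$ and $\bm A_j$ are symmetric positive semidefinite.

At each stage, conditionally on the products revealed so far, the compression of $\bm G_0$ to the left and right directions not yet multiplied is standard Gaussian.
The two projected matrices are therefore standard Gaussian, of sizes $(n-jK)\times K$ and $(p-jK)\times K$ in orthonormal coordinates.
By Lemma~\ref{lem:tools}(i),
\begin{equation*}
\bm C_j=\sqrt n\,\bm I_K+O(\sqrt s),\qquad \bm A_j=\sqrt p\,\bm I_K+O(\sqrt s).
\end{equation*}
The removed components are found inductively from $\bm U_i\T(\bm G_0\T\bm Y_j)=(\bm G_0\bm U_i)\T\bm Y_j$. This gives
\begin{equation*}
\bm G_0\bm U_0=\bm Y_1\bm C_1,\quad
\bm G_0\T\bm Y_j=\bm U_{j-1}\bm C_j+\bm U_j\bm A_j,\quad
\bm G_0\bm U_j=\bm Y_j\bm A_j+\bm Y_{j+1}\bm C_{j+1}.
\end{equation*}
Also $\bm S\T\bm S\bm U_0=\bm U_0\bm\Sigma$, and $\bm S\bm U_j=\bm0$ for $j\ge1$. Hence, for $1\le j<L$,
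\begin{align*}
\bm X\T\bm X\bm U_0&=\bm U_0(\bm\Sigma+\bm C_1^2)+\bm U_1\bm A_1\bm C_1,\\
\bm X\T\bm X\bm U_j&=\bm U_{j-1}\bm C_j\bm A_j+\bm U_j(\bm A_j^2+\bm C_{j+1}^2)+\bm U_{j+1}\bm A_{j+1}\bm C_{j+1}.
\end{align*}
Replacing each $\bm C_j$ by $\sqrt n\,\bm I_K$ and each $\bm A_j$ by $\sqrt p\,\bm I_K$ changes the right sides by $O(\zeta a)$.
\end{proof}

Let $F(\theta)=1-\theta^{-2}$ for $\theta\ge1$, and $F(\theta)=0$ for $\theta<1$.

\begin{lemma}[A matrix overlap bound]\label{lem:overlap}
Fix $\beta\in(0,1/4)$. If $\zeta$ is small enough in terms of $\beta$, then
\begin{equation*}
\bm U_0\T\hPi\bm U_0\succeq F(\bm\Theta)-4\beta\bm I_K .
\end{equation*}
\end{lemma}

\begin{proof}
Put $F_\beta(\theta)=F(\theta)\I\{\theta\ge1+\beta\}$, so that $F_\beta\ge F-2\beta$.
The claim is trivial if $\bm\Theta$ has no eigenvalue in $[1+\beta,\infty)$.
Otherwise, let the columns of $\bm R$ be orthonormal eigenvectors for these eigenvalues, and write $\bm\Theta\bm R=\bm R\bm T^{-1}$ with $\bm T$ diagonal. Define
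\begin{equation*}
\bm\Phi=\sum_{j=0}^{L-1}\bm U_j\bm R\bm T^j(\bm I-\bm T^2)^{1/2},\qquad
\bm\Lambda=\bm T^{-1}+\bm T\succeq(2+\beta^2/2)\bm I .
\end{equation*}
Then $\bm\Phi\T\bm\Phi=\bm I-\bm T^{2L}$, so $\|\bm\Phi\|\le1$.
By Lemma~\ref{lem:recurrence}, the residual $\bm E=\bm\Phi\bm\Lambda-\bm W\bm\Phi$ is
\begin{equation*}
\bm E=(\bm U_{L-1}\bm R\bm T^L-\bm U_L\bm R\bm T^{L-1})(\bm I-\bm T^2)^{1/2}+O(\zeta).
\end{equation*}
Thus $\|\bm E\|\le2(1+\beta)^{1-L}+O(\zeta)$.
Choose $L$ large and then $\zeta$ small, so that $\|\bm E\|\le\beta^3/4$ and $\lambda_{K+1}(\bm W)\le2+\beta^2/4$.

The projection $\hPi$ commutes with $\bm W$.
Differentiating $e^{u\bm W}(\bm I-\hPi)\bm\Phi e^{-u\bm\Lambda}$ in $u$ therefore gives
\begin{equation*}
(\bm I-\hPi)\bm\Phi=\int_0^\infty e^{u\bm W}(\bm I-\hPi)\bm E\,e^{-u\bm\Lambda}\,du .
\end{equation*}
The integrand has norm at most $e^{-u\beta^2/4}\|\bm E\|$, so $\|(\bm I-\hPi)\bm\Phi\|\le\beta$.
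For every unit vector $\bm v\in\R^K$,
\begin{equation*}
\|\hPi\bm U_0\bm v\|\ge\|\bm\Phi\T\hPi\bm U_0\bm v\|\ge\|\bm\Phi\T\bm U_0\bm v\|-\beta,
\qquad
\|\bm\Phi\T\bm U_0\bm v\|^2=\bm v\T F_\beta(\bm\Theta)\bm v\le1 .
\end{equation*}
Consequently, $\|\hPi\bm U_0\bm v\|^2\ge\bm v\T F_\beta(\bm\Theta)\bm v-2\beta\ge\bm v\T F(\bm\Theta)\bm v-4\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pca}]
Put
\begin{equation*}
\bm d_1=\bm V\T\bm d,\qquad \bm\delta=\bm M\T\bm d,\qquad \bm g=\bm G_1\T\bm d_1,\qquad
\bm v=\bm\Sigma^{-1/2}(\bm\Sigma-p\bm I)\bm d_1 .
\end{equation*}
Then $\bm g\sim N(\bm0,\bm I_p)$ and $\bm\delta=\bm S\T\bm d_1-\bm g$.
We first prove that
\begin{equation}\label{eq:reduce}
\|\hPi\bm\delta\|\ge\|\hPi\bm U_0\bm v\|-O(\sqrt s).
\end{equation}

Let $\bm\Pi_M$ project onto a fixed $K$-dimensional subspace of $\R^p$ containing the rows of $\bm M_1$.
By Lemma~\ref{lem:tools}(i), $\|\bm G_1\bm\Pi_M\|=O(\sqrt s)$, and both $\bm G_1\bm G_1\T$ and $\bm G_1(\bm I-\bm\Pi_M)\bm G_1\T$ equal $p\bm I+O(\sqrt{ps})$.
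The identity
\begin{equation*}
\bm\Sigma=(\bm M_1+\bm G_1\bm\Pi_M)(\bm M_1+\bm G_1\bm\Pi_M)\T+\bm G_1(\bm I-\bm\Pi_M)\bm G_1\T
\end{equation*}
gives $\|\bm\Sigma^{-1/2}(\bm M_1+\bm G_1\bm\Pi_M)\|\le1$ and
\begin{equation}\label{eq:Sigma-lower}
\bm\Sigma\succeq\{p-O(\sqrt{ps})\}\bm I\succeq(p/2)\bm I .
\end{equation}
Hence $\|\bm\Sigma^{-1/2}\bm M_1\|\le2$. It follows that
\begin{equation*}
\bm v-\bm U_0\T\bm\delta
=\bm\Sigma^{-1/2}\bm M_1\bm\Pi_M\bm G_1\T\bm d_1+\bm\Sigma^{-1/2}(\bm G_1\bm G_1\T-p\bm I)\bm d_1=O(\sqrt s).
\end{equation*}
The remaining part of $\bm\delta$ is $\bm\delta_\perp=(\bm I-\bm U_0\bm U_0\T)\bm\delta=-(\bm I-\bm U_0\bm U_0\T)\bm g$, whose norm is $O(\sqrt p)$.
Given $\bm G_1$, the vector $\bm\delta_\perp$ is fixed, and the law of $\hPi$ is invariant under orthogonal maps that fix $\mathrm{Im}(\bm U_0)$ pointwise.
Thus $\|\hPi\bm\delta_\perp\|$ has the conditional law of $\|\bm\delta_\perp\|\,\|\hPi\bm\xi\|/\|\bm\xi\|$, where $\bm\xi$ is an independent standard Gaussian vector in $\mathrm{Im}(\bm U_0)^\perp$.
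By Lemma~\ref{lem:tools}(iii), $\|\hPi\bm\xi\|^2=O(s)$ and $\|\bm\xi\|^2\ge p/2$.
Hence $\|\hPi\bm\delta_\perp\|=O(\sqrt s)$, which proves \eqref{eq:reduce}.

Let $\nu$ be the spectral measure of $\bm\Sigma-p\bm I$ at the unit vector $\bm d_1$.
Since $w\ge a$, its mean is
\begin{equation*}
\overline w=\|\bm\delta+\bm g\|^2-p=w+O(\sqrt{ws}+\sqrt{ps})=(1+O(\zeta))w .
\end{equation*}
Put $p_*=\max\{p,a\}$ and $q=a^2/(a+p)$, and note that $q\ge\min\{n,p\}/2=s/(2\zeta^2)$. Define
\begin{equation*}
\psi_0(x)=\frac{x^2-a^2}{x+p},\qquad
\psi(x)=\frac{x^2-a^2}{x+p_*}=x-p_*+\frac{p_*^2-a^2}{x+p_*}\qquad(x\ge a),
\end{equation*}
and let both functions vanish for $x<a$.
Then $\psi\le\psi_0$.
The function $\psi$ is convex and increasing on $[a,\infty)$ with $\psi(a)=0$, so it is convex on $\R$.

On the support of $\nu$ we have $x^2/(x+p)\le\psi_0(x)+q$.
This is immediate for $x\ge0$.
For $x<0$, \eqref{eq:Sigma-lower} gives $x^2/(x+p)=O(s)\le q$.
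Lemma~\ref{lem:overlap} and Jensen's inequality now yield
\begin{align*}
\|\hPi\bm U_0\bm v\|^2
&\ge\int\frac{x^2}{x+p}\{F(x/a)-4\beta\}\,d\nu(x)\\
&\ge(1-4\beta)\int\psi_0\,d\nu-4\beta q
\ \ge\ (1-4\beta)\psi(\overline w)-4\beta q .
\end{align*}
For $w\ge(1+\varepsilon)a$, there is $c_\varepsilon>0$ such that
\begin{equation}\label{eq:psi}
\psi(w)\ge c_\varepsilon\frac{w^2}{w+p}\ge c_\varepsilon q\ge\frac{c_\varepsilon s}{2\zeta^2}.
\end{equation}
Moreover, $\psi(\overline w)=(1+O(\zeta))\psi(w)$, with a constant depending on $\varepsilon$.
Taking $\beta$ small and then $\zeta$ small, we obtain $\|\hPi\bm\delta\|^2\ge(1-\eta)\psi(w)$ from \eqref{eq:reduce}.
\end{proof}

\subsection{Proofs for the clustering procedure}
By Bernstein's inequality, with probability tending to one every fold contains at most $2n_k/B+O(\log n)=o(n_k)$ indices of each $\cG_k$.
We condition on folds with this property.
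All $o(\cdot)$ terms below are deterministic and uniform over folds and components.
The definition of $\iota_{k\ell}$ gives
\begin{equation}\label{eq:Delta-iota}
\max\Bigl\{\iota_{k\ell},\sqrt{\iota_{k\ell}\,p/n_{k\ell}}\Bigr\}\le\Delta_{k\ell}^2\le\iota_{k\ell}+\sqrt{\iota_{k\ell}\,p/n_{k\ell}} .
\end{equation}

\begin{lemma}[Refinement of pilot sets]\label{lem:refine}
Assume $\log K=o(\iota)$ and $\log n=o(n_{\min})$.
Let $\mathcal F$ be a deterministic family of index sets with $\log|\mathcal F|=o(n_{\min}\iota)$.
For each $b$, let $\hG_1^b,\ldots,\hG_K^b$ be disjoint subsets of $\mathcal T_b$ computed without the observations in fold $b$.
Suppose that with probability tending to one, for every $b$ and after relabeling,
\begin{equation}\label{eq:pilot}
\hG_k^b\in\mathcal F,\qquad
|\hG_k^b\,\triangle\,\cG_k|=o(n_k),\qquad
\sum_{j\in\hG_k^b}\|\bm\mu_{z_j}-\bm\mu_k\|=o(n_k\Delta_{\min})
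\end{equation}
for all $k$. Then Steps 3 and 4 achieve \eqref{eq:rate} with probability tending to one.
\end{lemma}

\begin{proof}
Under \eqref{eq:pilot}, more than half of $\hG_k^b$ lies in $\hG_k^1$, so Step 3 aligns the labels correctly.

Fix $b$ and put $x=2\log|\mathcal F|+10\log n=o(n_{\min}\iota)$.
By Lemma~\ref{lem:tools}(ii), the Gaussian tail bound and a union bound, the following hold with probability $1-O(n^{-8})$.
For all disjoint nonempty $C,C'\in\mathcal F$ contained in $\mathcal T_b$, and all unit vectors $\bm u$ parallel to a difference of two means,
\begin{equation}\label{eq:uniform}
\begin{gathered}
\Bigl|\,|C|\,\|\overline{\bm g}_C\|^2-p\Bigr|\le2\sqrt{px}+2x,\qquad
|\bm u\T\overline{\bm g}_C|\le\sqrt{2x/|C|},\\
\Bigl|\frac{|C||C'|}{|C|+|C'|}\|\overline{\bm g}_C-\overline{\bm g}_{C'}\|^2-p\Bigr|\le2\sqrt{px}+2x .
\end{gathered}
\end{equation}
Let $\mathcal E_b$ be the event that \eqref{eq:pilot} and \eqref{eq:uniform} hold for this $b$.
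It is independent of the observations in fold $b$, and $\PP(\bigcap_b\mathcal E_b)\to1$.

Work on $\mathcal E_b$ and put $\widehat n_k=|\hG_k^b|=(1+o(1))n_k$.
Write the average of the observations in $\hG_k^b$ as $\widehat{\bm\mu}_k=\bm\mu_k+\bm h_k+\bm e_k$, where $\bm e_k$ is the average noise and $\bm h_k$ is the average of $\bm\mu_{z_j}-\bm\mu_k$.
Fix $k\ne\ell$. Since $n_{k\ell}\ge n_{\min}/2$, \eqref{eq:Delta-iota} gives
\begin{equation*}
(\sqrt{px}+x)/n_{k\ell}=o(\Delta_{k\ell}^2),\qquad \sqrt{x/n_{\min}}=o(\Delta_{\min}).
\end{equation*}
Therefore, for $m\in\{k,\ell\}$, \eqref{eq:pilot} and \eqref{eq:uniform} show that each of
\begin{equation*}
\|\bm h_m\|^2,\qquad \bm h_m\T\bm e_m,\qquad (\bm\mu_k-\bm\mu_\ell)\T\bm e_m,\qquad \|\bm e_m\|^2-p/\widehat n_m
\end{equation*}
is $o(\Delta_{k\ell}^2)$.
For $\bm h_m\T\bm e_m$, we apply the directional bound to each summand of $\bm h_m$.
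Also, $\|\bm e_k-\bm e_\ell\|^2=(1+o(1))p/n_{k\ell}+o(\Delta_{k\ell}^2)$.

Put $D_m(\bm y)=\|\bm y-\widehat{\bm\mu}_m\|^2-p/\widehat n_m$. Expanding the squares gives
\begin{equation*}
D_\ell(\bm\mu_k)-D_k(\bm\mu_k)=(1+o(1))\Delta_{k\ell}^2,\qquad
\|\widehat{\bm\mu}_k-\widehat{\bm\mu}_\ell\|^2=(1+o(1))(\Delta_{k\ell}^2+p/n_{k\ell}).
\end{equation*}
For $i\in\cG_k$ in fold $b$,
\begin{equation*}
D_\ell(\bm x_i)-D_k(\bm x_i)=D_\ell(\bm\mu_k)-D_k(\bm\mu_k)+2\bm g_i\T(\widehat{\bm\mu}_k-\widehat{\bm\mu}_\ell).
\end{equation*}
By independence, this is nonpositive with conditional probability at most $\exp\{-(1-o(1))\iota_{k\ell}/8\}$.
Summing over $\ell$, $i$ and $b$, the expected error on $\bigcap_b\mathcal E_b$ is at most $K\exp\{-(1-o(1))\iota/8\}$.
Since $\log K=o(\iota)$, Markov's inequality with the factor $e^{\sqrt\iota}$ gives \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
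It suffices to verify \eqref{eq:pilot} for the sets of Step 2.

\emph{Separation after projection.}
Delete a set $A$ of at most three folds, and mark the quantities of the remaining sample by primes.
Then $n_k'=(1-o(1))n_k$, so $w_{k\ell}'\ge(1+\varepsilon/2)\sqrt{n'p}$.
By \eqref{eq:growth}, $K\le n/n_{\min}=o(n)$, and hence $K+\log n'=o(\min\{n',p\})$.
Apply Theorem~\ref{thm:pca} with $\mathcal V$ spanned by the component indicators and
\begin{equation*}
\bm d=\sqrt{n_{k\ell}'}\,\bigl(\mathbf 1_{\cG_k'}/n_k'-\mathbf 1_{\cG_\ell'}/n_\ell'\bigr),
\qquad \bm M\T\bm d=\sqrt{n_{k\ell}'}\,(\bm\mu_k-\bm\mu_\ell).
\end{equation*}
By \eqref{eq:psi}, there is $c=c(\varepsilon)>0$ such that, with probability $1-O(n^{-7})$,
\begin{equation}\label{eq:separated}
\tfrac12\|\hPi_A(\bm\mu_k-\bm\mu_\ell)\|^2\ge c\,\iota_{k\ell}\qquad\text{for all }k\ne\ell .
\end{equation}

\emph{Errors in the graph.}
Fix $b$. Call a pair of indices in $\mathcal T_b$ \emph{wrong} if it is connected across components or unconnected within a component.
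Give it weight $y_{ij}=\iota_{z_iz_j}/\iota\ge1$ if $z_i\ne z_j$, and $y_{ij}=1$ otherwise.
The projection in \eqref{eq:edge} is independent of $\bm x_i$ and $\bm x_j$.
Condition on it, and suppose that it satisfies \eqref{eq:separated}.
The left side of \eqref{eq:edge} then has law $\chi_K^2(\nu)$, with $\nu=0$ if $z_i=z_j$ and $\nu\ge cy_{ij}\iota$ otherwise.

In the first case, Lemma~\ref{lem:tools}(ii) bounds the probability of a wrong pair by $e^{-t}$.
In the second case, \eqref{eq:growth} gives $2\sqrt{Kt}+2t\le\nu/2$ for large $n$, and the probability is at most
\begin{equation*}
\exp\Bigl\{-\frac{\nu^2}{16(K+2\nu)}\Bigr\}
\le\exp\Bigl\{-\frac{y_{ij}(c\iota)^2}{16(K+2c\iota)}\Bigr\}\le e^{-y_{ij}t}.
\end{equation*}
In both cases, the weight times the probability is at most $e^{-t}=\varrho^{-15}$.

Let $\omega_i$ be the total weight of the wrong pairs containing $i$.
Markov's inequality gives $\sum_i\omega_i\le n^2\varrho^{-14}$, except with probability $\varrho^{-1}+O(B^2n^{-7})$.
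Put $\eta=\varrho^{-7}$, and call $i$ \emph{good} if $\omega_i\le\eta n$.
Then at most $\eta n$ indices are not good.

\emph{The pivots.}
Recall that $K\le n/n_{\min}\le\varrho$.
Suppose that fewer than $K$ pivots have been drawn, all good and from distinct components.
At most $K\eta n$ indices of the visited components are unassigned.
Each unvisited component has lost at most $K\eta n$ indices to the pilot sets, so at least $n_{\min}/2\ge n/(2\varrho)$ indices remain.
The next pivot is therefore good and from a new component, except with probability $2\varrho(K+1)\eta\le4\varrho^{-5}$.
Thus all $K$ pivots have this property, except with probability $4\varrho^{-4}$.

Relabel so that the $k$th pivot lies in $\cG_k$.
Every index of $\mathcal T_b$ that is unassigned or wrongly assigned forms a wrong pair with some pivot.
Hence $\hG_k^b$ differs from $\cG_k\cap\mathcal T_b$ in at most $h=n\varrho^{-6}=o(n_{\min})$ indices.
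This gives the second condition of \eqref{eq:pilot}.
For the first, let $\mathcal F$ consist of all sets that differ in at most $h$ indices from some $\cG_k\cap\mathcal T_b$. Then
\begin{equation*}
\log|\mathcal F|\le\log(KB)+h\log(en/h)=o(n_{\min}).
\end{equation*}
For the third, note that $1/n\le1/n_{k\ell}\le2\varrho/n$.
By \eqref{eq:Delta-iota}, $\Delta_{k\ell}^2\le(\iota_{k\ell}/\iota)(1+\sqrt{2\varrho})\Delta_{\min}^2$.
If $i$ is the $k$th pivot, it follows that
\begin{equation*}
\sum_{j\in\hG_k^b}\|\bm\mu_{z_j}-\bm\mu_k\|\le2\sqrt\varrho\,\Delta_{\min}\,\omega_i=o(n_{\min}\Delta_{\min}).
\end{equation*}
The failure probabilities sum to $o(1)$ over the $B=O(\log\varrho)$ folds, and Lemma~\ref{lem:refine} gives \eqref{eq:rate}.
If $\iota\ge8(1+\varepsilon)\log n$, the right side of \eqref{eq:rate} is eventually smaller than $1/n$.
\end{proof}

\subsection{Proof of the low-degree lower bound}
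Let $\kappa$ denote the joint cumulant, and let $\bm M$ have rows $\bm\mu_{z_i}\T$.
For a signal observed in independent standard Gaussian noise, \citet[Theorem~2.2]{SchrammWein2022} show that every $f$ of degree at most $D$ satisfies $\E(f-H_{12})^2\ge\operatorname{Var}(H_{12})-R_D$, where
\begin{equation*}
R_D=\sum_{m=1}^D\frac1{m!}\sum_{i_1,\ldots,i_m=1}^n\ \sum_{a_1,\ldots,a_m=1}^p\kappa(H_{12},M_{i_1a_1},\ldots,M_{i_ma_m})^2 .
\end{equation*}
We also use the law of total cumulance \citep{Brillinger1969}: a joint cumulant is the sum, over partitions of its arguments, of the joint cumulant of the conditional cumulants of the blocks.
The idea of applying it conditionally on the labels is due to \citet{Even2025}.

\begin{proof}[Proof of Theorem~\ref{thm:lowdegree}]
\emph{Reduction to multigraphs.}
Given the labels, $H_{12}$ is constant and $\bm M$ is centered Gaussian, with $\E(M_{ia}M_{ja'}\mid z)=\theta H_{ij}\I\{a=a'\}$ and $\theta=\lambda/\sqrt{np}$.
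Hence the terms of $R_D$ with odd $m$ vanish. For $m=2\ell$, the cumulant equals
\begin{equation*}
\theta^\ell\sum_\sigma\kappa_\sigma(i)\prod_{\{u,v\}\in\sigma}\I\{a_u=a_v\},\qquad
\kappa_\sigma(i)=\kappa\bigl(H_{12},(H_{i_ui_v})_{\{u,v\}\in\sigma}\bigr),
\end{equation*}
where $\sigma$ ranges over the $(2\ell-1)!!$ pairings of $\{1,\ldots,2\ell\}$.
The sum $N_\ell=\sum_i\kappa_\sigma(i)^2$ does not depend on $\sigma$.
Let $c(\sigma,\sigma')$ be the number of cycles of $\sigma\cup\sigma'$.
Wick's formula for the $\ell$th moment of $\chi_p^2$ gives $\sum_{\sigma'}p^{c(\sigma,\sigma')}=p(p+2)\cdots(p+2\ell-2)$.
By the Cauchy--Schwarz inequality, the sum of the squared cumulants is
\begin{equation*}
\theta^{2\ell}\sum_{\sigma,\sigma'}p^{c(\sigma,\sigma')}\sum_i\kappa_\sigma(i)\kappa_{\sigma'}(i)
\le\theta^{2\ell}(2\ell-1)!!\,(p+D)^\ell N_\ell .
\end{equation*}

For a multigraph $\Gamma$ with vertices in $\{1,\ldots,n\}$, loops allowed, let $|\Gamma|$ be its number of edges and put $\kappa_\Gamma=\kappa(H_{12},(H_e)_{e\in\Gamma})$.
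Each $\Gamma$ with $\ell$ edges occurs at most $2^\ell\ell!$ times in $N_\ell$, and $(2\ell-1)!!\,2^\ell\ell!=(2\ell)!$.
Choose $c$ so small that $\lambda^2(1+D/p)\le\gamma:=(1+\lambda^2)/2$. Then
\begin{equation}\label{eq:graphs}
R_D\le\sum_{1\le|\Gamma|\le D/2}(\gamma/n)^{|\Gamma|}\kappa_\Gamma^2 .
\end{equation}

\emph{Suppressing vertices of degree two.}
Let $\Gamma^+$ be $\Gamma$ with an extra edge $\{1,2\}$, and discard isolated vertices.
If $\Gamma^+$ is disconnected, then $\kappa_\Gamma=0$ by independence.
Write $\E_j$ for expectation over $z_j$ alone. For $i,i'\ne j$, possibly equal to each other,
\begin{equation*}
\E_jH_{ij}=1,\qquad \E_j(H_{ij}-1)(H_{ji'}-1)=H_{ii'}-1 .
\end{equation*}
Apply the law of total cumulance given all labels except $z_j$, recalling that a cumulant of order at least two vanishes if one argument is constant.
If $j$ has degree one in $\Gamma^+$, this gives $\kappa_\Gamma=0$.
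If $j\notin\{1,2\}$ lies only on the edges $ij$ and $ji'$, it shows that replacing them by one edge $ii'$ leaves $\kappa_\Gamma$ unchanged.

We may thus assume that $\Gamma^+$ is connected with minimum degree at least two.
Let it have $v$ vertices, and put $k=|\Gamma|-v+1\ge0$.
Its cycle space has dimension $k+1$.
Suppress all vertices of degree two other than $1$ and $2$.
The resulting kernel has $u$ vertices other than $1$ and $2$, each of degree at least three, and $e=k+u+1$ edges other than the extra edge.
Counting degrees gives $2(e+1)\ge3u+4$, so $u\le2k$ and $e\le3k+1$.

For a connected edge set whose cycle space has dimension $r$, the expected product of the $H_{ij}$ is $\sum_{m=1}^K\pi_m^{1-r}\le\pi_{\min}^{-r}$.
Cycle spaces of disjoint edge sets are linearly independent.
Every product of moments in the moment formula for the kernel's cumulant is therefore at most $\pi_{\min}^{-(k+1)}$.
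The absolute coefficients in that formula sum to at most the number of ordered partitions of $e+1$ objects. Hence
\begin{equation*}
|\kappa_\Gamma|\le(3k+2)^{3k+2}\pi_{\min}^{-(k+1)} .
\end{equation*}

\emph{Summation.}
For given $k$, there are at most $(2k+1)(2k+2)^{6k+2}$ kernels on vertex sets $\{1,\ldots,u+2\}$.
The graph $\Gamma$ is determined by such a kernel, the lengths of the $e$ paths that replace its edges, and at most $n^{v-2}=n^{|\Gamma|-k-1}$ choices of vertex names.
Summing $\gamma^{|\Gamma|}$ over the path lengths gives at most $(1-\gamma)^{-(3k+1)}$.
Since $k\le D/2-1$, we have $3k+2\le2D$, and \eqref{eq:graphs} yields
\begin{equation*}
R_D\le\frac1{(1-\gamma)n\pi_{\min}^2}\sum_{k\ge0}(3k+2)^7\biggl\{\frac{(2D)^{12}}{(1-\gamma)^3n\pi_{\min}^2}\biggr\}^k .
\end{equation*}
For small $c$ the expression in braces is at most $1/2$, which proves the theorem.
\end{proof}

\subsection{Proofs for balanced mixtures}
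Put $\phi(x)=x^2/(x+2Kp/n)$.
Then $\phi(\Ds^2)=8\log n$, and $\phi(x)/x$ is increasing.

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
(i) Take any sequence of parameters in $\mathcal M(\Delta)$.
Since $n_{k\ell}=(1+o(1))n/(2K)$,
\begin{equation*}
w_{\min}\ge(1+\varepsilon-o(1))\sqrt{np},\qquad
\iota\ge(1-o(1))\phi(\Delta^2)\ge(1+\varepsilon-o(1))\,8\log n .
\end{equation*}
Also $\phi(\Db^2)=2K/(1+\sqrt{n/p})$, so $\iota^2\gtrsim\log^2n+K^2\min\{1,p/n\}$.
If $K\le\log n$, then $K\log\varrho+\log^2\varrho=o(\log^2n)$.
If $K>\log n$, the same quantity is $O(K\log K)$, which is both $o(K^2)$ and $o(\log^2n+K^2p/n)$.
This verifies the last condition of \eqref{eq:growth}, and the others are immediate.
Theorem~\ref{thm:upper} applies.

(ii) The bound $K\le K_{\mathrm c}$ gives $K^2\min\{1,p/n\}\le64\log^2n$.
With \eqref{eq:balanced}, this implies $K=O(\log^2n)$.
Fix components $3,\ldots,K$ with sizes $n/K+O(1)$, leaving $N=2n/K+O(1)$ indices, so that $\log N\sim\log n$.
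Give these components fixed means of norm at least $2\Ds$ and mutual distances at least $\Delta$.
On the remaining indices let $\bm x_i=\sigma_i\bm\mu+\bm g_i$, with independent uniform signs $\sigma_i$ and $\bm\mu\sim N(\bm0,(1-\varepsilon/2)\Ds^2\bm I_p/(4p))$.
This prior has mass $1-o(1)$ on $\mathcal M(\Delta)$.

The posterior probability of a sign vector $\sigma'$ is a strictly increasing function of $\|\sum_i\sigma_i'\bm x_i\|$.
Put $\bm y_i=\sigma_i\bm x_i$ and $\bm s=\sum_i\bm y_i$.
If $\bm y_i\T(\bm s-\bm y_i)<0$ for some $i$, flipping $\sigma_i$ increases the posterior, and the Bayes rule for exact recovery fails.
It suffices to show that this event has probability tending to one.

Condition on $\bm\mu$, and put $u=\|\bm\mu\|^2$ and $v^2=N^2u+Np$.
The residuals $\bm y_i-\bm s/N$ are independent of $\bm s$. Hence, jointly in law,
\begin{equation*}
\bm y_i\T(\bm s-\bm y_i)=\|\bm s\|^2/N+\|\bm s\|(\xi_i-\overline\xi)-\|\bm y_i\|^2
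\end{equation*}
with independent standard Gaussian $\xi_i$.
We have $\|\bm s\|^2/N=Nu+p+O_p(v/\sqrt N)$ and $\|\bm s\|=(1+o_p(1))v$.
Each $\|\bm y_i\|^2$ stochastically dominates $\chi_p^2$, so $\min_i\|\bm y_i\|^2\ge p-O_p(\sqrt{p\log N})=p-o_p(v)$. Therefore
\begin{equation*}
\min_i\bm y_i\T(\bm s-\bm y_i)\le Nu-(1+o_p(1))\,v\sqrt{2\log N}.
\end{equation*}
Since $(Nu/v)^2=(1+o(1))\phi(4u)/4\le(1-\varepsilon/2+o_p(1))\,2\log n$, the right side is negative with probability tending to one.

(iii) Take \eqref{eq:prior} with $\pi_k=1/K$ and $\lambda=1-\varepsilon/2$.
Uniformly over pairs, $\Delta_{k\ell}^2=(1+o_p(1))\lambda\Db^2$, and the sizes concentrate because $n/K\ge\sqrt n$.
Thus the prior has mass $1-o(1)$ on $\mathcal M(\Delta)$.
Here $H_{12}=K\I\{z_1=z_2\}$, and the loss $CK^2/n$ in Theorem~\ref{thm:lowdegree} is $o(K-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
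Put $\Delta^2=\lambda\Db^2$ and draw folds as in Step 1 with $\varrho=\max\{2K,\log n\}$.
There is a deterministic integer $m=(1-o(1))n/K$ such that the following hold with probability tending to one, uniformly in $k,\ell,b$:
\begin{equation*}
\bm\mu_k\T\bm\mu_\ell=\tfrac12\Delta^2\bigl(\I\{k=\ell\}+o(1)\bigr),\qquad
n_k=(1+o(1))n/K,\qquad |\cG_k\cap\mathcal T_b|\ge m .
\end{equation*}
Condition on such means, labels and folds. Then $\iota\ge(1+\varepsilon-o(1))\,8\log n$.

Replace Step 2 by an exhaustive search for disjoint $m$-subsets $C_1,\ldots,C_K$ of $\mathcal T_b$ that maximize $\min_k\|\overline{\bm x}_{C_k}\|^2$.
The family $\mathcal F$ of all $m$-subsets has $\log|\mathcal F|\le m\log(en/m)=o(m\iota)$.
The union bound behind \eqref{eq:uniform}, used with the directions of the means, gives with probability $1-o(1)$
\begin{equation*}
\|\overline{\bm x}_C\|^2=\frac pm+\frac{\Delta^2}2\biggl\{\sum_k\frac{|C\cap\cG_k|^2}{m^2}+o(1)\biggr\}
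\qquad\text{for all }C\in\mathcal F .
\end{equation*}
Subsets of the true components are feasible, so each selected set has a fraction $1-o(1)$ of its indices in one component.
These components are distinct, because the sets are disjoint.
All distances between means are $(1+o(1))\Delta$, so \eqref{eq:pilot} holds.
Lemma~\ref{lem:refine} gives exact recovery.
\end{proof}

\subsection{Proof for the regular simplex}
We combine Lemma~\ref{lem:overlap} with a rotation-invariance argument of the kind used by \citet{Paul2007} and \citet{Kawamoto2026}.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Put $r=K-1$ and $w=n\Delta^2/(2K)\ge(1+\varepsilon)\sqrt{np}$.
Let $\bm P$ be the rank-$r$ projection with entries $(K\I\{z_i=z_j\}-1)/n$, and let $\bm Q=\bm I-\mathbf 1\mathbf 1\T/n-\bm P$.
The centered signal has Gram matrix $w\bm P$.
Put $\alpha=\tr(\bm P\hP)/r\le1$.

In an orthonormal basis of $\mathbf 1^\perp$, the centered data form an $(n-1)\times p$ matrix $\bm X$ as in Subsection~\ref{sec:pca-proof}, with rank parameter $r$ and $\bm M_1\bm M_1\T=w\bm I_r$.
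With probability tending to one, $\bm\Sigma=(w+p)\bm I+O(\sqrt{wK}+\sqrt{pK})$, so $\bm\Theta\succeq(1+\varepsilon/2)\bm I$.
Lemma~\ref{lem:overlap} gives $\bm U_0\T\hPi\bm U_0\succeq c\bm I$ with $c=c(\varepsilon)>0$.
In these coordinates $\bm X\T\hP\bm V=\hPi\bm S\T$, and $\|\bm X\|^2=O(w+p)$ because $p\ge c_0n$. Hence
\begin{equation*}
r\alpha=\|\hP\bm V\|_F^2\ge\frac{\|\hPi\bm U_0\bm\Sigma^{1/2}\|_F^2}{\|\bm X\|^2}\ge\frac{c\tr\bm\Sigma}{\|\bm X\|^2}\ge\tau_0r
\end{equation*}
for some $\tau_0=\tau_0(\varepsilon,c_0)>0$.

Let $\bm O$ fix $\mathbf 1$ and act by independent Haar orthogonal maps on $\mathrm{Im}(\bm P)$ and $\mathrm{Im}(\bm Q)$, independently of the data.
The law of the centered Gram matrix depends on the signal only through $w\bm P$, which commutes with $\bm O$.
We may therefore replace $\hP$ by $\bm O\T\hP\bm O$, leaving $\alpha$ unchanged, and take probabilities over $\bm O$.

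Let $\bm0\preceq\bm A\preceq\bm I_d$ have rank at most $K$, with $d\ge K/2$, and let $\bm u$ be a uniform unit vector in $\R^d$.
Writing $\bm u$ as a normalized Gaussian vector and using Lemma~\ref{lem:tools}(iii), we obtain
\begin{equation*}
\bm u\T\bm A\bm u=\{\tr\bm A+O(\sqrt{K\log n})\}/d
\end{equation*}
with probability $1-O(n^{-10})$.
Let $\bm u_i$ and $\bm v_i$ be the $i$th columns of $\bm O\bm P$ and $\bm O\bm Q$, so that $\|\bm u_i\|^2=r/n$ and $\|\bm v_i\|\le1$.
Apply the last display to $\bm u_i\pm\bm u_j$ with $d=r$, and to $\bm v_i\pm\bm v_j$ with $d=n-K$.
Since $|Q_{ij}|\le K/n$ for $i\ne j$, polarization gives
\begin{equation*}
n\,\bm u_i\T\hP\bm u_j=\alpha nP_{ij}+O(\sqrt{K\log n}),\qquad
n\,\bm v_i\T\hP\bm v_j=O(K^2/n+\sqrt{K\log n}).
\end{equation*}
Given $\bm u_i$, the vector $\bm v_j$ is uniform on a sphere in $\mathrm{Im}(\bm Q)$.
Thus $|\bm u_i\T\hP\bm v_j|=O(\|\bm u_i\|\sqrt{(\log n)/n})$ with the same probability.
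A union bound now gives, simultaneously for all $i\ne j$,
\begin{equation*}
n(\bm O\T\hP\bm O)_{ij}=n(\bm u_i+\bm v_i)\T\hP(\bm u_j+\bm v_j)=\alpha K\,\I\{z_i=z_j\}+o(K).
\end{equation*}
Since $\alpha\ge\tau_0>\tau>0$, the theorem follows.
\end{proof}

\end{document}
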